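\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jD}{\langle D\rangle}

\begin{document}

\title[Variation estimates with orthonormal initial data]{Variation estimates for the Schr\"odinger equation with orthonormal initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the density of an orthonormal system of one-dimensional Schr\"odinger waves has square integrable $r$-variation, in time or in space. All endpoints are decided, including $r=2$. The case $r=\infty$ contains the two maximal estimates of Bez, Lee and Nakamura. We also extend their maximal-in-time estimate and their pointwise convergence theorem to the nonlinear Hartree equation for infinitely many fermions, with any finite measure as the interaction.
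\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Pointwise convergence and variation in time}
The free Schr\"odinger wave $e^{it\partial_x^2}f$ converges to $f$ almost everywhere as $t\to0$, for every $f\in H^s(\R)$, exactly when $s\ge\frac14$ \cite{Ca,DK}. Kenig, Ponce and Vega \cite{KPV} proved the corresponding global maximal estimate. A system of fermions is described by orthonormal data, and the quantity to be controlled is then the density. Bez, Lee and Nakamura \cite{BLN} showed that
\begin{equation}\label{e:BLN}
\bigg\|\sum_j\nu_j|e^{it\partial_x^2}f_j|^2\bigg\|_{L^{2,\infty}_xL^\infty_t}\le C\|\nu\|_{\ell^\beta}
\end{equation}
holds for all orthonormal systems in $\dot H^{1/4}(\R)$ if and only if $\beta<2$, and they deduced almost everywhere convergence of the density. Higher regularity, higher dimensions and quadratic potentials were later studied in \cite{BKS,JKS}.

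We bound the oscillation of the density as well as its size. For $1\le r\le\infty$, let
\[
\|F\|_{V^r}=\sup_z|F(z)|+\sup_{z_0<\dots<z_n}\big\|\big(F(z_i)-F(z_{i-1})\big)_i\big\|_{\ell^r}.
\]
This norm increases as $r$ decreases, and $V^\infty$ is equivalent to the supremum norm. Our first result is a complete classification.

\begin{theorem}\label{t:time}
Let $1\le r\le\infty$, $s\in\R$ and $\beta\ge1$. The estimate
\begin{equation}\label{e:time}
\bigg\|\sum_j\nu_j|e^{it\partial_x^2}f_j|^2\bigg\|_{L^2_xV^r_t(\R^{1+1})}\le C\|\nu\|_{\ell^\beta}
\end{equation}
holds for all orthonormal systems $(f_j)_j$ in $H^s(\R)$ and all $\nu\in\ell^\beta$ if and only if
\[
r\ge2,\qquad s\ge\frac14+\frac1{2r},\qquad \beta<2.
\]
When $r=\infty$ and $s=\frac14$, one may replace $H^{1/4}$ by $\dot H^{1/4}$.
\end{theorem}

Thus \eqref{e:BLN}, in strong form, is one end of a sharp family of estimates. At the other end, for $H^{1/2}$ data and almost every $x$, the density has $O_x(\lambda^{-2})$ jumps of size $\lambda$ over all time. Variation estimates for a single wave were studied by Guo, Roos and Yung \cite{GRY} and, in higher dimensions, by Chen and Tang \cite{CT}. We know of no earlier ones for orthonormal systems.

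In \cite[Section 5.3]{BLN} the convergence problem was also posed for interacting particles, that is, for the Hartree equation
\begin{equation}\label{e:Hartree}
i\partial_t\gamma=[-\partial_x^2+w*\rho_\gamma,\gamma],\qquad \gamma(0)=\gamma_0.
\end{equation}
Here $\gamma$ is an operator on $L^2(\R)$ and $\rho_\gamma$ is the diagonal of its kernel. Convergence for a single nonlinear wave was studied in \cite{CLS}. Let $\C^\beta$ be the Schatten class, and let $\C^{\beta,s}$ be the space with norm $\|\jD^s\gamma\jD^s\|_{\C^\beta}$, where $\jD=(1-\partial_x^2)^{1/2}$.

\begin{theorem}\label{t:Hartree}
Let $w$ be a finite real measure on $\R$, and let $1\le\beta<2$, $2<r\le\infty$ and $s=\frac14+\frac1{2r}$. For every self-adjoint $\gamma_0\in\C^{\beta,s}$, equation \eqref{e:Hartree} has a unique solution $\gamma\in C(\R;\C^{\beta,s})$ whose density $\rho(t,x)=\rho_{\gamma(t)}(x)$ is locally in $L^2_tV^2_x$. The density is continuous in $t$ for almost every $x$, and
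\begin{equation}\label{e:Hmax}
\|\rho\|_{L^2_x(\R;V^r_t([-T,T]))}\le C\|\gamma_0\|_{\C^{\beta,s}},
\end{equation}
where $C$ depends only on $\beta$, $r$, $T$ and $\|w\|\,\|\gamma_0\|_{\C^\beta}$. In particular, if $\gamma_0\in\C^{\beta,1/4}$ is self-adjoint and $\beta<2$, then $\rho_{\gamma(t)}\to\rho_{\gamma_0}$ almost everywhere as $t\to0$.
\end{theorem}

The data may be large and of infinite trace. Taking $w=\pm\delta$ gives the defocusing and focusing cubic Schr\"odinger systems.

\subsection{Strichartz estimates and variation in space}
Strichartz estimates for orthonormal systems were introduced by Frank, Lewin, Lieb and Seiringer \cite{FLLS} and extended by Frank and Sabin \cite{FS}. At the one-dimensional endpoint, the second main theorem of \cite{BLN} bounds the density in $L^{2,\infty}_tL^\infty_x$ for $\beta<2$. Gong, Hadama and Toyoshima \cite{GHT} recently proved the strong $L^2_tL^\infty_x$ bound in the same range. We show that the same hypotheses control the $2$-variation.

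\begin{theorem}\label{t:space}
Let $1\le r\le\infty$ and $\beta\ge1$. The estimate
\begin{equation}\label{e:space}
\bigg\|\sum_j\nu_j|e^{it\partial_x^2}f_j|^2\bigg\|_{L^2_tV^r_x(\R^{1+1})}\le C\|\nu\|_{\ell^\beta}
\end{equation}
holds for all orthonormal systems $(f_j)_j$ in $L^2(\R)$ and all $\nu\in\ell^\beta$ if and only if $r\ge2$ and $\beta<2$.
\end{theorem}

Even the one-function case
\[
\int_\R\big\||e^{it\partial_x^2}f|^2\big\|_{V^2}^2\dd t\lesssim\|f\|_2^4
\]
appears to be new. The wave itself obeys no such bound for finite $r$, as one sees by modulating $f$.

We claim no novelty for $r=\infty$ in Theorems \ref{t:time} and \ref{t:space}: that case is the result of \cite{GHT} and its maximal-in-time counterpart. The new content is every finite $r$, together with Theorem \ref{t:Hartree}.

\begin{organisation}
Section \ref{s:prelim} contains three lemmas and an outline of the argument. Theorem \ref{t:space} is proved in Section \ref{s:space}, and Theorems \ref{t:time} and \ref{t:Hartree} in Section \ref{s:time}. Section \ref{s:remarks} contains remarks and open questions.
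\end{organisation}

\section{Preliminaries and overview}\label{s:prelim}

\subsection{Preliminaries}
Since space and time will exchange roles, we use coordinates $(y,z)$, with the variation taken in $z$. Elements of $L^2_yV^r_z$ are understood to be continuous in $z$ for almost every $y$.

Let $\widehat\gamma(\xi,\xi')$ be the kernel of $\gamma$ after conjugation by the unitary Fourier transform. Let $\F$ be the set of trace class operators for which $\widehat\gamma$ has compact support. For $\gamma\in\F$ and a real function $\phi$, set
\[
\rho^\phi[\gamma](y,z)=\frac1{2\pi}\iint e^{iz(\xi-\xi')+iy(\phi(\xi)-\phi(\xi'))}\widehat\gamma(\xi,\xi')\dd\xi\dd\xi'.
\]
If $\gamma=\langle\cdot,g\rangle f$, this equals $Sf\,\overline{Sg}$, where $Sf(y,z)=e^{iy\phi(D)}f(z)$. When $\phi(\xi)=-\xi^2$ and $(y,z)=(t,x)$, we write simply $\rho[\gamma]$.

We prove our estimates for $\gamma\in\F$, and $\rho[\gamma]$ is then defined for other operators by continuity. The different extensions agree almost everywhere, since each is a limit in $L^2_{\mathrm{loc}}$. We put $\rho_\gamma=\rho[\gamma](0,\cdot)$. The sums in \eqref{e:time} and \eqref{e:space} equal $\rho[\gamma]$ for $\gamma=\sum_j\nu_j\langle\cdot,f_j\rangle_{L^2}f_j$, and $\|\gamma\|_{\C^{\beta,s}}=\|\nu\|_{\ell^\beta}$ when $(f_j)_j$ is orthonormal in $H^s$.

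If $\phi'$ is strictly monotone, the map $(\xi,\xi')\mapsto(\xi-\xi',\phi(\xi)-\phi(\xi'))$ is injective off the diagonal. Plancherel's theorem then gives the well-known identity (compare \cite{OT,CHP})
\begin{equation}\label{e:HS}
\|\rho^\phi[\gamma]\|_{L^2(\R^2)}^2=\iint\frac{|\widehat\gamma(\xi,\xi')|^2}{|\phi'(\xi)-\phi'(\xi')|}\dd\xi\dd\xi'.
\end{equation}

\begin{notation}
The spectrum of a function is the support of its Fourier transform. Let $\D_l$ be the partition of $\R$ into dyadic intervals of length $2^{-l}$, and put
\[
[F]_l^2=\sum_{I\in\D_l}\sup_I|F|^2.
\]
Then $[F]_l\le[F]_k$ for $l\le k$, and a translation changes $[F]_l$ by a factor of at most $\sqrt2$. If $F$ has spectrum in $[-2^{l+1},2^{l+1}]$, then
\begin{equation}\label{e:Bern}
[F]_l^2\lesssim2^l\|F\|_2^2.
\end{equation}
\end{notation}

Our first lemma splits each increment at its own scale, as is usual for variation norms (see \cite{JSW}).

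\begin{lemma}\label{l:var}
Let $F=\sum_kF_k$ be a finite sum, where $F_k\in L^2(\R)$ has spectrum in $[-2^{k+1},2^{k+1}]$. Then
\[
\|F\|_{V^2}^2\lesssim\sum_k2^k\|F_k\|_2^2+\sum_{l\le k}\ \sum_{I\in\D_l}\sup_I|F_l|\,\sup_I|F_k|.
\]
\end{lemma}

\begin{proof}
Since $F$ vanishes at infinity, it suffices to bound the increments. Fix $z_0<\dots<z_n$, let $J_i=[z_{i-1},z_i]$, and choose integers $m_i$ with $2^{-m_i}\le|J_i|<2^{1-m_i}$. By two applications of the Cauchy--Schwarz inequality,
\[
\sum_{k<m_i}|F_k(z_i)-F_k(z_{i-1})|\lesssim\sum_{k<m_i}2^{-m_i/2}\|F_k'\|_{L^2(J_i)}\lesssim\Big(\sum_k2^{-k}\|F_k'\|_{L^2(J_i)}^2\Big)^{1/2}.
\]
The squares of these quantities sum over $i$ to $O(\sum_k2^k\|F_k\|_2^2)$. For the remaining frequencies,
\[
\sum_i\Big(\sum_{k\ge m_i}|F_k(z_i)|\Big)^2\le2\sum_{l\le k}\ \sum_{i:\,m_i\le l}|F_l(z_i)||F_k(z_i)|.
\]
The points $z_i$ with $m_i\le l$ are $2^{-l}$-separated, so each $I\in\D_l$ contains at most one of them. The left endpoints $z_{i-1}$ are treated in the same way.
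\end{proof}

The next lemma improves on \eqref{e:Bern} when the spectrum lies near a curve.

\begin{lemma}\label{l:curve}
Let $J$ be a compact interval and $J^*$ its $2^l/100$-neighbourhood. Suppose that $\phi\in C^2(J^*)$ is real, $|\phi''|\ge\kappa>0$ and $2^l|\phi'|\le M$. Let $(\tau,\eta)$ be dual to $(y,z)$. If $F\in L^2(\R^2)$ has spectrum in $\{\eta\in J,\ |\tau-\phi(\eta)|\le M\}$, then
\[
\int_\R[F(y,\cdot)]_l^2\dd y\lesssim(M/\kappa)^{1/2}\|F\|_2^2.
\]
\end{lemma}

\begin{proof}
Choose a Schwartz function $\chi$ with spectrum in $[-\frac1{100},\frac1{100}]$ and $|\chi|\ge1$ on $[0,1]$. The functions $G_n=\chi(2^lz-n)F$, $n\in\mathbb Z$, satisfy $\sum_n\|G_n\|_2^2\lesssim\|F\|_2^2$. Their spectra lie in $\{\eta\in J^*,\ |\tau-\phi(\eta)|\le2M\}$.

Let $m\in C_c^\infty$ be real and equal to $1$ on $[-2,2]$, and let $A$ be the Fourier multiplier with symbol $\mathbf 1_{J^*}(\eta)\,m((\tau-\phi(\eta))/M)$. Then $AG_n=G_n$. By van der Corput's lemma, the convolution kernel of $AA^*$ is bounded by
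\[
CM(1+M|y|)^{-2}(\kappa|y|)^{-1/2}.
\]
Young's inequality shows that $AA^*:L^2_yL^1_z\to L^2_yL^\infty_z$ has norm $O((M/\kappa)^{1/2})$. Hence $\|G_n\|_{L^2_yL^\infty_z}^2\lesssim(M/\kappa)^{1/2}\|G_n\|_2^2$. Now sum over $n$.
\end{proof}

Finally, we need a Littlewood--Paley inequality in $\C^\beta$. It rests on the theorem of Ball, Carlen and Lieb \cite{BCL} that, for $1<\beta\le2$,
\begin{equation}\label{e:BCL}
\|X\|_{\C^\beta}^2+(\beta-1)\|Y\|_{\C^\beta}^2\le\tfrac12\big(\|X+Y\|_{\C^\beta}^2+\|X-Y\|_{\C^\beta}^2\big).
\end{equation}
The telescoping argument below is familiar from martingale theory; see \cite{RX}.

\begin{lemma}\label{l:LP}
Let $H=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$ and $h(\eta)=\int H(v)e^{-iv\eta}\dd v$. For $\gamma\in\F$, define $\gamma_k$ by $\widehat{\gamma_k}(\xi,\xi')=h(2^{-k}(\xi-\xi'))\widehat\gamma(\xi,\xi')$. Then $\gamma_k\in\F$ and, for $1<\beta\le2$,
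\[
\sum_{k\in\mathbb Z}\|\gamma_k\|_{\C^\beta}^2\le(\beta-1)^{-1}\|\gamma\|_{\C^\beta}^2.
\]
\end{lemma}

\begin{proof}
Let $\gamma^v$ be the conjugate of $\gamma$ by the translation $f\mapsto f(\cdot-v)$, and put $A_k=2^k\int_0^{2^{-k}}\gamma^v\dd v$. Then $\gamma_k=A_{k+1}-A_k$. Moreover $A_k-\gamma_k=(A_{k+1})^v$ with $v=2^{-k-1}$. Thus $A_k\pm\gamma_k$ both have the same norm as $A_{k+1}$, and \eqref{e:BCL} gives
\[
(\beta-1)\|\gamma_k\|_{\C^\beta}^2\le\|A_{k+1}\|_{\C^\beta}^2-\|A_k\|_{\C^\beta}^2.
\]
Sum over $k$ and use $\|A_k\|_{\C^\beta}\le\|\gamma\|_{\C^\beta}$.
\end{proof}

\subsection{Overview of the proofs}
Identity \eqref{e:HS} places the density in $L^2_y\dot H^{1/2}_z$. This is not enough, because a function in $\dot H^{1/2}$ can build a tall spike out of many frequency scales. Lemma \ref{l:var} measures this effect by the interactions between pairs of scales.

For Hilbert--Schmidt operators these interactions are bounded. For operators of rank one we show that they decay geometrically, by regrouping the four waves involved and applying Lemma \ref{l:curve}. Interpolation keeps some decay for every $\beta<2$, and Lemma \ref{l:LP} sums the scales. Unlike \cite{BLN,GHT}, we therefore decompose the density in frequency, rather than the dual kernel in time.

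For variation in time we exchange the two variables, following \cite{KPV,BLN}. Interactions between high and low frequencies need a separate argument, and they are responsible for the term $\frac1{2r}$ in Theorem \ref{t:time}.

\section{Proof of Theorem \ref{t:space}}\label{s:space}

We work with a general dispersion relation, as this will be needed in Section \ref{s:time}.

\begin{proposition}\label{p:main}
Let $\phi\in C^2(\R)$ be real with $L^{-1}\le|\phi''|\le L$. For $\frac43\le\beta<2$ and $\gamma\in\F$,
\[
\|\rho^\phi[\gamma]\|_{L^2_yV^2_z}\le C_L(2-\beta)^{-1/2}\|\gamma\|_{\C^\beta}.
\]
\end{proposition}

Constants in this section may depend on $L$. We begin with a bilinear estimate.

\begin{lemma}\label{l:bil}
Suppose that $\widehat f$ is supported in an interval $\sigma$ of length $\frac18$, and that $\widehat g$ has compact support at distance at least $\Lambda\ge\frac18$ from $\sigma$. Then
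\[
\Big(\int_\R[Sf(y,\cdot)\,Sg(y,\cdot)]_0^2\dd y\Big)^{1/2}\lesssim\Lambda^{-1/4}\|f\|_2\|g\|_2.
\]
\end{lemma}

\begin{proof}
By a dyadic decomposition of $g$, we may assume that its spectrum is within $2\Lambda$ of $\sigma$. Fix $\xi_0\in\sigma$, translate the frequencies by $\xi_0$, and subtract the tangent line at $\xi_0$ from $\phi$. This changes $|Sf\,Sg|$ only by a $y$-dependent translation in $z$. So we may assume that $0\in\sigma$ and $\phi(0)=\phi'(0)=0$.

By \eqref{e:HS}, $\|Sf\,Sg\|_2^2\lesssim\Lambda^{-1}\|f\|_2^2\|g\|_2^2$. The spectrum of $Sf\,Sg$ consists of points $(\phi(\xi)+\phi(\xi'),\xi+\xi')$ with $|\xi|\le\frac18$ and $|\xi'|\le3\Lambda$. For these points,
\[
|\phi(\xi)+\phi(\xi')-\phi(\xi+\xi')|\le L|\xi||\xi'|\lesssim\Lambda.
\]
Apply Lemma \ref{l:curve} with $l=0$, $J=[-4\Lambda,4\Lambda]$, $M\sim\Lambda$ and $\kappa=L^{-1}$.
\end{proof}

Choose a smooth $\psi$ supported in $\{\frac12\le|\eta|\le2\}$ with $\sum_k\psi(2^{-k}\eta)=1$ for $\eta\ne0$. The function $h(\eta)=(1-e^{-i\eta/2})^2/(i\eta)$ has no zero on this annulus. Let $P_k$ and $Q_k$ be the multipliers in $z$ with symbols $\psi(2^{-k}\eta)$ and $(\psi/h)(2^{-k}\eta)$. Then
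\begin{equation}\label{e:PQ}
P_k\rho^\phi[\gamma]=Q_k\rho^\phi[\gamma_k].
\end{equation}
For $l\le k$, define
\[
B_{l,k}(\gamma,\gamma')=\int_\R\sum_{I\in\D_l}\sup_{z\in I}|Q_l\rho^\phi[\gamma]|\,\sup_{z\in I}|Q_k\rho^\phi[\gamma']|\dd y.
\]

\begin{lemma}\label{l:decay}
Let $1\le\beta\le2$ and $\vartheta=\frac2\beta-1$. Then
\[
B_{l,k}(\gamma,\gamma')\lesssim2^{-\vartheta(k-l)/4}\|\gamma\|_{\C^\beta}\|\gamma'\|_{\C^\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:HS},
\begin{equation}\label{e:band}
2^k\|Q_k\rho^\phi[\gamma]\|_2^2\lesssim\|\gamma\|_{\C^2}^2.
\end{equation}
The case $\beta=2$ follows from this, \eqref{e:Bern} and the Cauchy--Schwarz inequality.

Next let $\beta=1$. The hypothesis on $\phi$ is invariant under $\phi\mapsto4^{-l}\phi(2^l\cdot)$, so we may rescale to $l=0$. By the case $\beta=2$ we may assume that $k\ge5$. By the singular value decomposition we may take $\gamma=\langle\cdot,g\rangle f$ and $\gamma'=\langle\cdot,g'\rangle f'$.

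Partition the frequency axis into intervals $\sigma$ of length $\frac18$, and also into intervals $\theta$ of length $2^k/8$. Subscripts will denote the corresponding frequency projections. Then
\[
Q_0\rho^\phi[\gamma]=\sum_{\sigma,\sigma'}Q_0(Sf_\sigma\overline{Sg_{\sigma'}}),\qquad Q_k\rho^\phi[\gamma']=\sum_{\theta,\theta'}Q_k(Sf'_\theta\overline{Sg'_{\theta'}}),
\]
where $\frac14\le\operatorname{dist}(\sigma,\sigma')\le2$ and $2^{k-2}\le\operatorname{dist}(\theta,\theta')\le2^{k+1}$.

For $I\in\D_0$ and every $z\in I$, we have $\sup_I|Q_0G|\lesssim\int|G(z+v)|(1+v^2)^{-1}\dd v$. Also, $Q_k$ is convolution with a measure $\mu$ of mass $O(1)$. Therefore
\[
\sup_I|Q_0G|\,\sup_I|Q_kG'|\lesssim\iint\sup_{z\in I}|G(z+v)G'(z-v')|\,\frac{\dd v}{1+v^2}\dd|\mu|(v').
\]
Translations of the data preserve their norms and spectra. Each $\sigma$ or $\theta$ occurs in $O(1)$ pairs, so the sums over pairs are controlled by the Cauchy--Schwarz inequality. It thus suffices to prove
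\begin{equation}\label{e:four}
\int_\R\sum_{I\in\D_0}\sup_I|Sf_\sigma\,Sg_{\sigma'}\,Sf'_\theta\,Sg'_{\theta'}|\dd y\lesssim2^{-k/4}\|f_\sigma\|_2\|g_{\sigma'}\|_2\|f'_\theta\|_2\|g'_{\theta'}\|_2.
\end{equation}

Since $\sigma\cup\sigma'$ has diameter at most $\frac94$, one of $\theta,\theta'$ is at distance at least $2^{k-4}$ from it. By symmetry, suppose that this is $\theta'$. Cut the frequency axis at the midpoint of the gap between $\sigma$ and $\sigma'$. This splits $f'_\theta=p+q$, where the spectrum of $p$ is at distance at least $\frac18$ from $\sigma$, and that of $q$ is at distance at least $\frac18$ from $\sigma'$. The integrand of \eqref{e:four} is at most
\[
[Sf_\sigma\,Sp]_0\,[Sg_{\sigma'}\,Sg'_{\theta'}]_0+[Sg_{\sigma'}\,Sq]_0\,[Sf_\sigma\,Sg'_{\theta'}]_0.
\]
In each product, apply Lemma \ref{l:bil} with $\Lambda=\frac18$ to the first factor and with $\Lambda=2^{k-4}$ to the second. This proves \eqref{e:four}.

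Finally, fix a bounded frequency interval for $\gamma$ and $\gamma'$. The quantity $B_{l,k}$ is the norm of
\[
\big(Q_l\rho^\phi[\gamma](y,z)\,Q_k\rho^\phi[\gamma'](y,z')\big)_{z,z'\in I}
\]
in the fixed Banach space $L^1_y\ell^1_IC(\overline I\times\overline I)$. This expression is bilinear in $(\gamma,\gamma')$. Bilinear complex interpolation \cite[Theorem 4.4.1]{BL} between $\C^1$ and $\C^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
The sums $\sum_{|k|\le K}P_k\rho^\phi[\gamma]$ converge uniformly to $\rho^\phi[\gamma]$, because $\widehat\gamma$ is integrable. Apply Lemma \ref{l:var} to these sums and use Fatou's lemma. By \eqref{e:PQ}, \eqref{e:band} and Lemma \ref{l:decay},
\[
\|\rho^\phi[\gamma]\|_{L^2_yV^2_z}^2\lesssim\sum_k\|\gamma_k\|_{\C^2}^2+\sum_{l\le k}2^{-\vartheta(k-l)/4}\|\gamma_l\|_{\C^\beta}\|\gamma_k\|_{\C^\beta}\lesssim\frac1\vartheta\sum_k\|\gamma_k\|_{\C^\beta}^2.
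\]
Since $\vartheta\sim2-\beta$, Lemma \ref{l:LP} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:space}]
Sufficiency follows from Proposition \ref{p:main} with $\phi(\xi)=-\xi^2$, and from the monotonicity of the norms in $r$ and $\beta$. The condition $\beta<2$ is necessary already for the $L^{2,\infty}_tL^\infty_x$ norm \cite[Theorem 1.4]{BLN}.

To see that $r\ge2$ is necessary, fix $\varphi\in C_c^\infty$ equal to $1$ on $[-1,1]$. We have $e^{it\partial_x^2}\varphi=\varphi+O(|t|)$ uniformly in $x$. Let $f(x)=R^{-1/2}\varphi(x/R)(e^{ix}+e^{2ix})$ with $R$ large. By scaling and Galilean invariance,
\begin{equation}\label{e:cross}
|e^{it\partial_x^2}f(x)|^2=R^{-1}\big(2+2\cos(x-3t)\big)+O(R^{-2}),\qquad|x|,|t|\le R/5.
\end{equation}
The $L^2_tV^r_x$ norm is therefore at least $cR^{1/r-1/2}$, whereas $\|f\|_2\sim1$.
\end{proof}

\section{Proofs of Theorems \ref{t:time} and \ref{t:Hartree}}\label{s:time}

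\subsection{Proof of Theorem \ref{t:time} (Sufficiency)}
We may assume that $\frac43\le\beta<2$ and $s=\frac14+\frac1{2r}$. We treat $r=2$ and $r=\infty$, and then interpolate.

\begin{proposition}\label{p:two}
For $\gamma\in\F$, we have $\|\rho[\gamma]\|_{L^2_xV^2_t}\lesssim\|\gamma\|_{\C^{\beta,1/2}}$.
\end{proposition}

\begin{proof}
Throughout the proof we take $(y,z)=(x,-t)$.

\emph{Step 1: a single scale.} We claim that if $\widehat\gamma$ is supported in $\{2^{a-1}\le|\xi|\le2^a,\ |\xi'|\le2^a\}$, where $a\in\mathbb Z$, then
\begin{equation}\label{e:single}
\|\rho[\gamma]\|_{L^2_xV^2_t}\lesssim2^{a/2}\|\gamma\|_{\C^\beta}.
\end{equation}
By scaling and reflection we may assume that $a=0$ and $\xi\in[\frac12,1]$.

On the part where $\xi'<\frac14$, identity \eqref{e:HS} gives $\|\rho[\gamma]\|_2\lesssim\|\gamma\|_{\C^2}$. The time frequencies lie in $[-1,1]$, so Lemma \ref{l:var} with a single term gives \eqref{e:single}.

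On the part where $\xi'\ge\frac14$, substitute $\omega=\xi^2$ and $\omega'=\xi'^2$. The density becomes $\rho^\phi[B\gamma B^*](x,-t)$, where $B$ is a bounded operator and $\phi(\omega)=\sqrt\omega$ on $[\frac1{16},1]$. Extend $\phi$ to $\R$ with $|\phi''|\sim1$ and apply Proposition \ref{p:main}.

Since $\rho[\gamma^*]=\overline{\rho[\gamma]}$, estimate \eqref{e:single} also holds with $\xi$ and $\xi'$ exchanged.

\emph{Step 2: comparable frequencies.} Let $\Gamma=\jD^{1/2}\gamma\jD^{1/2}$. Let $E_0$ project to $|\xi|\le1$, and for $a\ge1$ let $E_a$ project to $2^{a-1}<|\xi|\le2^a$. Summing \eqref{e:single} and its transpose over $a\le0$ bounds the contribution of $E_0\gamma E_0$ by $C\|\Gamma\|_{\C^\beta}$. Every other term $E_a\gamma E_b$ with $|a-b|\le4$ contributes $O(2^{-a/2}\|\Gamma\|_{\C^\beta})$, and these bounds are summable.

\emph{Step 3: separated frequencies.} By taking adjoints, it remains to treat $a\ge b+5$. Fix $b\ge0$, and put
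\[
F_a=\rho[E_a\gamma E_b],\qquad c_a=2^{-b/2}\|E_a\Gamma\|_{\C^2}.
\]
We may restrict $\xi$ to one sign. By \eqref{e:HS}, $4^a\|F_a\|_2^2\lesssim c_a^2$. The $z$-frequency $\eta=\xi^2-\xi'^2$ of $F_a$ lies in $J=[4^a/5,4^a]$, and its $y$-frequency is
\[
\xi-\xi'=\pm\sqrt\eta+O(2^b).
\]

For $b+5\le a'\le a$, apply Lemma \ref{l:curve} with $\phi(\eta)=\pm\sqrt\eta$, $l=2a'$, $\kappa\sim2^{-3a}$ and $M\sim2^{a'}$. The choice of $M$ is admissible because $2^b\le2^{a'}$ and $2^l|\phi'|\lesssim2^{2a'-a}\le2^{a'}$. We obtain
\[
\int_\R[F_a(y,\cdot)]_{2a'}^2\dd y\lesssim2^{(a'+3a)/2}\|F_a\|_2^2\lesssim2^{-(a-a')/2}c_a^2.
\]
Now use Lemma \ref{l:var}, with $F_a$ as the term of index $2a$, and the Cauchy--Schwarz inequality. This gives
\[
\Big\|\sum_{a\ge b+5}F_a\Big\|_{L^2_xV^2_t}^2\lesssim\sum_{a'\le a}2^{-(a-a')/4}c_{a'}c_a\lesssim2^{-b}\|\Gamma\|_{\C^2}^2.
\]
Take square roots and sum over $b$.
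\end{proof}

For completeness we give a short proof of the case $r=\infty$. A decomposition into near and far interactions is also used by Hadama and Toyoshima \cite{HT}.

\begin{proposition}\label{p:sup}
For $\gamma\in\F$, we have $\|\rho[\gamma]\|_{L^2_xL^\infty_t}\lesssim\||D|^{1/4}\gamma|D|^{1/4}\|_{\C^\beta}$.
\end{proposition}

\begin{proof}
Let $t(x)$ be measurable. Let $W\ge0$ be bounded and compactly supported, with $\|W\|_2=1$. Fix a real $\chi\in C_c^\infty$ equal to $1$ near $0$, take $R$ so large that $\chi(D/R)\gamma\chi(D/R)=\gamma$, and define
\[
Tf(x)=W(x)^{1/2}\big(e^{it(x)\partial_x^2}|D|^{-1/4}\chi(D/R)f\big)(x).
\]
If $\Gamma=|D|^{1/4}\gamma|D|^{1/4}$ and $|\epsilon(x)|\le1$, then
\[
\Big|\int\epsilon(x)W(x)\rho[\gamma](t(x),x)\dd x\Big|=|\operatorname{Tr}(\epsilon T\Gamma T^*)|\le\|\Gamma\|_{\C^\beta}\|TT^*\|_{\C^{\beta'}}.
\]
So it suffices to bound $\|TT^*\|_{\C^{\beta'}}$ uniformly. We use the classical estimate (see \cite{KPV})
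\[
\sup_{t\in\R,\,R>0}\Big|\int e^{i(x\xi-t\xi^2)}|\xi|^{-1/2}\chi(\xi/R)^2\dd\xi\Big|\lesssim|x|^{-1/2}.
\]
It bounds the kernel of $TT^*$ by $CW(x)^{1/2}|x-x'|^{-1/2}W(x')^{1/2}$.

Bisect $\R$ repeatedly with respect to $W^2\dd x$, so that generation $m$ consists of $2^m$ intervals of mass $2^{-m}$. Write $TT^*=A+A'$, where $A$ retains the pairs $x,x'$ lying in the same interval of generation $m$. The Hardy--Littlewood--Sobolev inequality on each block gives $\|A\|\lesssim2^{-m/2}$. For two sibling intervals $I,I'$ of generation $j$, Hilbert's inequality gives
\[
\int_I\int_{I'}\frac{W(x)W(x')}{|x-x'|}\dd x'\dd x\le\pi2^{-j}.
\]
Hence $\|A'\|_{\C^2}^2\lesssim m$. The $n$th singular value of $TT^*$ is thus $O(2^{-m/2}+\sqrt{m/n})$. Choosing $2^m\sim n$ gives $O(\sqrt{\log(2n)/n})$, and this sequence is in $\ell^{\beta'}$ since $\beta'>2$.
\end{proof}

Now let $2<r<\infty$. Fix $\Gamma\in\F$ and measurable functions $t_0(x)\le\dots\le t_n(x)$. Let $G_\zeta(x)\in\mathbb C^n$ be the vector of increments of $\rho[\jD^{-\zeta}\Gamma\jD^{-\zeta}](\cdot,x)$ along these times. It is a bounded analytic function of $\zeta$ in the strip $\frac14\le\operatorname{Re}\zeta\le\frac12$.

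By the two propositions, $G_\zeta$ has norm $O(\|\Gamma\|_{\C^\beta})$ in $L^2_x\ell^\infty$ on the left edge and in $L^2_x\ell^2$ on the right edge. Complex interpolation gives the same bound in $L^2_x\ell^r$ at $\zeta=\frac14+\frac1{2r}$, uniformly in $n$ and the $t_i$. Together with Proposition \ref{p:sup} for the supremum, this proves
\begin{equation}\label{e:optime}
\|\rho[\gamma]\|_{L^2_xV^r_t}\lesssim\|\gamma\|_{\C^{\beta,s}},\qquad2\le r\le\infty,\quad s=\tfrac14+\tfrac1{2r}.
\end{equation}
This implies \eqref{e:time}. The homogeneous statement is Proposition \ref{p:sup}. \qed

\subsection{Proof of Theorem \ref{t:time} (Necessity)}
Assume \eqref{e:time}. The function in \eqref{e:cross} has $H^s$ norm comparable to $1$, and its density has $L^2_xV^r_t$ norm at least $cR^{1/r-1/2}$. Hence $r\ge2$.

For the condition on $s$, we test a Dahlberg--Kenig wave packet against a fixed wave. With $\varphi$ as before, let $u$ and $u_R$ be the solutions with data $\varphi$ and $f_R=e^{iRx}\varphi(R^{1/2}x)$. Then $\|f_R\|_{H^s}\sim R^{s-1/4}$. Polarizing the one-function case of \eqref{e:time} gives
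\[
\|u_R\overline u\|_{L^2_xV^r_t}\lesssim R^{s-1/4}.
\]
Fix a small $c>0$. For $R$ large, $0\le x\le c$ and $|x-2Rt|\le R^{-1/2}$, we have
\[
u_R\overline u=e^{i(Rx-R^2t)}+O(c).
\]
For each such $x$, the phase makes about $R^{1/2}$ turns in this time interval. Thus $R^{1/(2r)}\lesssim R^{s-1/4}$, which gives $s\ge\frac14+\frac1{2r}$.

Finally, suppose that \eqref{e:time} holds with $\beta=2$; this would follow from any larger $\beta$. Take a real $a\in C_c^\infty$ with $a(1)\ne0$, and set
\[
Tf(x)=\mathbf 1_{[0,R]}(x)\big(e^{it\partial_x^2}a(D)f\big)(x)\big|_{t=x/2},\qquad\Gamma=T^*T,\qquad\gamma=a(D)\Gamma a(D).
\]
Since $\gamma\ge0$, the spectral theorem applied to $\jD^s\gamma\jD^s$ lets us use \eqref{e:time}. Hence
\[
\|\Gamma\|_{\C^2}^2=\int_0^R\rho[\gamma](x/2,x)\dd x\lesssim R^{1/2}\|\gamma\|_{\C^{2,s}}\lesssim R^{1/2}\|\Gamma\|_{\C^2}.
\]
On $[0,R]^2$ the kernel of $TT^*$ is $K(x-x')$, where
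\[
K(x)=\frac1{2\pi}\int e^{ix(\xi-\xi^2/2)}a(\xi)^2\dd\xi.
\]
Stationary phase gives $|K(x)|\sim|x|^{-1/2}$ for large $|x|$. So $\|\Gamma\|_{\C^2}^2=\|TT^*\|_{\C^2}^2\gtrsim R\log R$, a contradiction. \qed

\subsection{Proof of Theorem \ref{t:Hartree}}
Theorem \ref{t:space} will place the self-consistent potential in $V^2$. The following classical type of multiplier estimate (compare \cite{Hi}) then propagates regularity.

\begin{lemma}\label{l:mult}
If $0<s<\frac12$ and $V$ is continuous, then $\|Vf\|_{H^s}\lesssim\|V\|_{V^2}\|f\|_{H^s}$.
\end{lemma}

\begin{proof}
Normalize $\|V\|_{V^2}=1$. Summing along arithmetic progressions of step $v$ gives $\|V(\cdot+v)-V\|_2^2\le|v|$. Define
\[
G(x)=\int|V(x+v)-V(x)|^2|v|^{-1-2s}\dd v.
\]
For any $\delta>0$, the part $|v|>\delta$ is $O(\delta^{-2s})$ pointwise, and the part $|v|\le\delta$ has $L^1$ norm $O(\delta^{1-2s})$. Hence $\|G\|_{L^{1/(2s),\infty}}\lesssim1$. By the difference characterization of $H^s$ and the embedding $H^s\subset L^{2/(1-2s),2}$,
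\[
\|Vf\|_{H^s}^2\lesssim\|f\|_{H^s}^2+\int G|f|^2\lesssim\|f\|_{H^s}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Hartree}]
We use a fixed point argument of the kind in \cite{FS}. All time norms are taken over $[-T,T]$.

For real $V\in L^2_tV^2_x$, let $U_V(t)$ be the unitary propagator of $-\partial_x^2+V(t)$, and put $\gamma_V=U_V\gamma_0U_V^*$. Its $\C^\beta$ norm is constant. Duhamel's formula reads
\[
\gamma_V(t)=U_0(t)\Big(\gamma_0+\int_0^tN_V(t')\dd t'\Big)U_0(t)^*,\qquad N_V=-iU_0^*[V,\gamma_V]U_0.
\]
Lemma \ref{l:mult} gives $\|[V,\gamma]\|_{\C^{\beta,s}}\lesssim\|V\|_{V^2}\|\gamma\|_{\C^{\beta,s}}$. By Picard iteration and Gronwall's inequality, $\gamma_V$ is continuous in $\C^{\beta,s}$ and
\begin{equation}\label{e:N}
\|N_V\|_{L^1_t\C^{\beta,s}}\le C\exp\big(C\|V\|_{L^1_tV^2_x}\big)\|\gamma_0\|_{\C^{\beta,s}}.
\end{equation}
By \eqref{e:optime}, the map $\gamma\mapsto\rho_\gamma$ is bounded from $\C^{\beta,s}$ to $L^2$. So the density of $\gamma_V$ is
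\begin{equation}\label{e:Duh}
\rho_V(t,x)=\rho[\gamma_0](t,x)+\int_0^t\rho[N_V(t')](t,x)\dd t'.
\end{equation}

Apply Proposition \ref{p:main} and Minkowski's inequality to \eqref{e:Duh}. Since $\|U_V-U_{V'}\|\le\|V-V'\|_{L^1_tL^\infty_x}$, we obtain
\begin{align*}
\|\rho_V\|_{L^2_tV^2_x}&\lesssim\big(1+\|V\|_{L^1_tL^\infty_x}\big)\|\gamma_0\|_{\C^\beta},\\
\|\rho_V-\rho_{V'}\|_{L^2_tV^2_x}&\lesssim\big(1+\|V\|_{L^1_tL^\infty_x}\big)\|V-V'\|_{L^1_tL^\infty_x}\|\gamma_0\|_{\C^\beta}.
\end{align*}
Convolution with $w$ has norm at most $\|w\|$ on $V^2$, and $\|V\|_{L^1_tL^\infty_x}\le(2T)^{1/2}\|V\|_{L^2_tV^2_x}$. Let $\mu=\|w\|\,\|\gamma_0\|_{\C^\beta}$. If $T\mu^2$ is small, then $V\mapsto w*\rho_V$ is a contraction on the ball of radius $C\mu$ in real $L^2_tV^2_x$. The second estimate also gives uniqueness.

Since $\mu$ is conserved, the construction can be iterated. It gives a global solution, and $\|V\|_{L^1_tV^2_x}$ is bounded in terms of $\beta$, $T$ and $\mu$ for every $T$.

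Multiplication by the indicator of a half-line is bounded for the $V^r$ norm. Applying \eqref{e:optime} and Minkowski's inequality to \eqref{e:Duh} therefore gives
\[
\|\rho_V\|_{L^2_xV^r_t}\lesssim\|\gamma_0\|_{\C^{\beta,s}}+\|N_V\|_{L^1_t\C^{\beta,s}}.
\]
With \eqref{e:N}, this is \eqref{e:Hmax}. For almost every $x$, the free densities in \eqref{e:Duh} are continuous in $t$ (for almost every $t'$), and
\[
\int_{-T}^T\sup_t|\rho[N_V(t')](t,x)|\dd t'<\infty.
\]
Dominated convergence shows that $\rho_V(\cdot,x)$ is continuous. Its value at $t=0$ is $\rho_{\gamma_0}(x)$.
\end{proof}

\section{Additional remarks}\label{s:remarks}

\subsection{Finitely many particles}
Take $2-\beta\sim1/\log N$ in Proposition \ref{p:main}. For $N\ge2$ orthonormal functions in $L^2(\R)$, this gives
\[
\bigg\|\sum_{j=1}^N|e^{it\partial_x^2}f_j|^2\bigg\|_{L^2_tV^2_x}\lesssim(N\log N)^{1/2}.
\]

\subsection{Other dispersion relations}
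Proposition \ref{p:main} shows that the positive part of Theorem \ref{t:space} holds for $e^{it\phi(D)}$ whenever $\phi$ is real, of class $C^2$, and $|\phi''|\sim1$.

\subsection{Further discussion}
Our results are one-dimensional. For $d\ge2$ we do not determine the sharp relation between $s$ and $\beta<2$ for pointwise convergence; see \cite{JKS} for necessary and for sufficient conditions. Theorem \ref{t:Hartree} is local in time, and it omits $r=2$ because Lemma \ref{l:mult} requires $s<\frac12$.

\end{document}
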